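\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prob}[thm]{Problem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}

\begin{document}

\title{Universal graphs and hypergraphs for a given number of edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the least number of edges in an $r$-uniform hypergraph containing
every $r$-uniform hypergraph with $m$ edges lies, for large $m$, between
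$\ee^{-1}(m/\ln m)^r$ and $(1+o(1))(m/\ln m)^r$. For graphs the question goes
back to Babai, Chung, Erd\H{o}s, Graham and Spencer, and the order of magnitude
is due to Alon and Asodi. Here we confine the leading constant to $[4/9,1/2]$,
and prove that it is exactly $4/9$ for the graphs whose order times maximum
degree is at most $2m$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec.intro}

An \emph{$r$-graph} is an $r$-uniform hypergraph, and an $r$-graph $G$ is
\emph{universal} for a family $\cH$ if it contains a (not necessarily induced)
copy of each member of $\cH$. Isolated vertices play no role in what follows,
and we assume members of $\cH$ have none. Write $s_r(m)$ for the least number
of edges in an $r$-graph that is universal for the $r$-graphs with at most $m$
edges.

The graph case of the following problem was introduced in 1982 by Babai, Chung,
Erd\H{o}s, Graham and Spencer \cite{BCEGS}.

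\begin{prob}\label{prob}
For fixed $r\ge 2$, how does $s_r(m)$ grow with $m$?
\end{prob}

They showed that $s_2(m)$ is $\Omega(m^2/\log^2m)$ and
$O(m^2\log\log m/\log m)$. Twenty years later the lower bound was found to
have the right order.

\begin{thm}[Alon and Asodi \cite{AA}]\label{thm.AA}
$s_2(m)=\Theta(m^2/\log^2m)$.
\end{thm}

Much has since been learned about universality for graphs of bounded degree
\cite{AC} or bounded density \cite{ADJMNS}, for hypergraphs of bounded degree
\cite{HPP}, and for graphs with prescribed numbers of vertices and edges
\cite{BDS}. But we know of no improvement of Theorem~\ref{thm.AA}, and of no
counterpart for $r\ge3$.

Our first result answers Problem~\ref{prob} for every $r$, up to a factor less
than $\ee$. (All logarithms are natural.)

\begin{thm}\label{thm.hyp}
For each fixed $r\ge2$,
\[
\left(\Big(\frac r{r+1}\Big)^r-o(1)\right)\Big(\frac m{\log m}\Big)^r
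\le s_r(m)\le(1+o(1))\Big(\frac m{\log m}\Big)^r .
\]
\end{thm}

For graphs the factor can be brought down to $9/8$.

\begin{thm}\label{thm.graph}
$\displaystyle \Big(\frac49-o(1)\Big)\frac{m^2}{\log^2m}\le s_2(m)\le
\Big(\frac12+o(1)\Big)\frac{m^2}{\log^2m}$.
\end{thm}

The lower bounds use only $r$-graphs that are close to regular. Define
$s^*_r(m)$ as $s_r(m)$ was defined, but for the smaller family of $r$-graphs
$H$ with $v_H\Delta_H\le rm$, where $v_H$ is the number of vertices and
$\Delta_H$ the maximum degree. This family includes every regular $r$-graph
with at most $m$ edges. For it, and $r=2$, we have the precise asymptotics.

\begin{thm}\label{thm.reg}
$\displaystyle s_2^*(m)=\Big(\frac49+o(1)\Big)\frac{m^2}{\log^2m}$.
\end{thm}

\noindent\emph{Remarks.}
(a) The graphs that matter have degrees of order $\log m$. Counting those with
$am/\log m$ vertices, for the best single value of $a$, gives only the constant
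$2\ee^{-2}\approx0.27$. The constant $4/9$ comes from having to accommodate all
values of $a$ at once.

\noindent(b) We do not determine the leading constant of $s_r(m)$ itself, or
even show that $s_r(m)(\log m/m)^r$ converges. The placement of vertices used
for Theorem~\ref{thm.reg} breaks down for very unbalanced bipartite graphs.

\medskip\noindent\textbf{Outline and preview.}
Section~\ref{sec.prelim} disposes of vertices of small degree, and
Section~\ref{sec.lower} gives the lower bound common to the three theorems.
Section~\ref{sec.embed} proves an embedding theorem, from which the three upper
bounds are derived in Section~\ref{sec.upper}.

The main work is in Section~\ref{sec.embed}. Roughly, we build a single host
that contains every $H$ not excluded by a first moment calculation. Greedy
embedding does not achieve this, since it responds to the degeneracy of $H$,
which can be $r$ times its maximum density. So we describe each vertex of the
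host by a string of symbols, let each edge read one symbol from each of its
vertices, and choose the symbols at staggered times. For a suitable schedule,
the degeneracy of the resulting system of constraints is essentially its
density. Strings as vertices appear in \cite{AC,ADJMNS}, and the staggering is
akin to rate splitting \cite{RU} and spatial coupling \cite{Wal}.

\subsection*{Usage}
Throughout, $r\ge2$ is fixed, $m\to\infty$, and
\[
L=\log m,\qquad N=m/L .
\]
Implied constants may depend on any parameter that is fixed before $m$, and $m$
is always assumed large in terms of these. We write $e_H$ for the number of
edges of $H$, and $H[U]$ for the $r$-graph induced on $U$. Distances in $H$ are
those of the graph that joins two vertices when they lie in a common edge. We
use $[n]=\{1,\dots,n\}$ and $x_+=\max\{x,0\}$. An event holds \emph{w.h.p.}\ if
its probability tends to $1$.

\section{Preliminaries}\label{sec.prelim}

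We use the Chernoff and Hoeffding bounds (see \cite[Chapter 2]{JLR}): if $X$ is
binomial with $n$ trials and mean $\mu\le\mu'$, and $0<\delta\le1$, then
\begin{gather*}
\pr(X\le(1-\delta)\mu)\le \ee^{-\delta^2\mu/2},\qquad
\pr(X\ge(1+\delta)\mu')\le \ee^{-\delta^2\mu'/3},\\
\pr(|X-\mu|\ge\delta n)\le2\ee^{-2\delta^2n}.
\end{gather*}

The next lemma says that vertices of degree much less than $L$ cost almost
nothing. Its proof is of a kind familiar from work on universality of random
graphs, e.g.\ \cite{ACKRRS}; see also \cite{AA}.

\begin{lem}\label{lem.low}
Fix $\eps>0$, and then a sufficiently large $R$. Any $r$-graph $G$ with
$v_G\le R^2N$ can be extended, by adding vertices and at most $\eps N^r$ edges,
to an $r$-graph $G^+$ with the following property. If $e_H\le m$, $V_1$ is the
set of vertices of $H$ of degree greater than $L/R$, and $G$ contains a copy of
$H[V_1]$, then $G^+$ contains a copy of $H$.
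\end{lem}

\begin{proof}
Let $d$ run over the powers of two with $1\le d\le2L/R$. Take disjoint sets
$Y_d$ and $Z$ of new vertices, with $|Y_d|=\lceil4rm/d\rceil$ and
$|Z|=\lceil m^{4/5}\rceil$, and set $W_d=V(G)\cup\bigcup_{d'\ge d}Y_{d'}$. Let
$G_d$ contain each $r$-subset of $W_d$ independently with probability
$m^{-1/(4d)}$. We take $G^+$ to consist of $G$, the $G_d$'s, and all $r$-sets
that meet $Z$.

There are $O(m)$ vertices, so $O(m^{r-1/5})=o(N^r)$ edges meet $Z$. With
$x=L/d\ge R/2$ we have $|W_d|\le(4x^2+9rx)N$, so the expected number of edges
of $G_d$ is at most $(4x^2+9rx)^r\ee^{-x/4}N^r$. The values of $x$ form a
geometric progression with ratio $2$, so for large $R$ these bounds sum to at
most $\eps N^r/4$. Thus with probability at least $1/2$ we add at most
$\eps N^r$ edges.

Set $t=\lceil m^{1/3}\rceil$. W.h.p.\ the following holds for every $d$.
\begin{itemize}
\item[$(*)$] Let $\cA_1,\dots,\cA_t$ be pairwise disjoint families, each of at
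most $d$ $(r-1)$-subsets of $W_d$. Let $Y\sub Y_d$ be disjoint from all these
subsets, with $|Y|\ge|Y_d|/2$. Then there are $i\in[t]$ and $y\in Y$ such that
$A\cup\{y\}\in G_d$ for all $A\in\cA_i$.
\end{itemize}
Indeed, the pairs $(i,y)$ succeed independently, each with probability at least
$m^{-1/4}$. So a given instance fails with probability at most
$\exp[-m^{1/12}|Y_d|/2]$, while there are at most $2^{|Y_d|}\exp[O(tL^2)]$
instances and $|Y_d|\ge N$. Fix $G^+$ satisfying $(*)$ and the bound on the
number of edges.

Now take a copy of $H[V_1]$ in $G$, and move to $Z$ the (at most $rm^{3/4}$)
vertices whose degree in $H$ exceeds $m^{1/4}$. Embed the vertices outside
$V_1$ in order of nonincreasing degree, as follows. Suppose $v$ has degree in
$(d/2,d]$; there are at most $2rm/d\le|Y_d|/2$ such vertices. Let $\cA(v)$
consist of the images of the sets $e\sm\{v\}$, where $e\ni v$ is an edge whose
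other vertices are already embedded, none of them in $Z$. These images lie in
$W_d$. If some unused $y\in Y_d$ has $A\cup\{y\}\in G_d$ for all $A\in\cA(v)$,
send $v$ to $y$. Otherwise say $v$ \emph{fails}, and send it to an unused
vertex of $Z$.

No $(r-1)$-set belongs to more than $m^{1/4}$ of the families $\cA(v)$. So if
at some point more than $tdm^{1/4}$ vertices with degree in $(d/2,d]$ had
failed, then $t$ of them would have pairwise disjoint families. This
contradicts $(*)$, with $Y$ the currently unused part of $Y_d$. Hence there are
$O(m^{7/12}L)$ failures in all, and $Z$ is never exhausted.
\end{proof}

Taking $G$ complete on $\lceil rRN\rceil$ vertices already gives
$s_r(m)=O(N^r)$.

\section{Lower bound}\label{sec.lower}

Here we show
\begin{equation}\label{eq.lower}
s_r^*(m)\ge\big((r/(r+1))^r-o(1)\big)N^r .
\end{equation}
Since $s_r(m)\ge s_r^*(m)$, this gives the lower bounds in
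Theorems~\ref{thm.hyp}--\ref{thm.reg}.

Let $G$ be universal for the $r$-graphs with $v_H\Delta_H\le rm$. We may assume
$e_G\le N^r$ and, after adding or removing isolated vertices, $v_G=m^r$. Write
$\vec G$ for the set of the $r!\,e_G$ ordered $r$-tuples that form edges of
$G$. For a partition of a set $A$, a \emph{box} is a subset of $A^r$ that is a
product of $r$ (not necessarily distinct) parts.

\begin{lem}\label{lem.set}
Fix $a,\beta,\omega>0$ and a positive integer $k$. There is an $A\sub V(G)$ of
size $n=\lceil aN\rceil$ with the following property. If $w:A^r\to[0,\omega]$
is constant on the boxes of some partition of $A$ into at most $k$ parts, and
\begin{equation}\label{eq.norm}
\sum_{x\in A^r\cap\vec G}\ee^{w(x)}\le n^r,
\end{equation}
then the average of $w$ over $A^r$ is at most $a+\beta$.
\end{lem}

\begin{proof}
Fix a small $\eta>0$, set $m'=\lceil(1-\eta)m\rceil$, and let
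$x_1,\dots,x_{m'}$ be independent uniform elements of $[n]^r$. \emph{Discard}
$x_i$ if it has a repeated entry, or an entry that occurs in more than $rm/n$
of the tuples. The remaining tuples define an $r$-graph with
$v_H\Delta_H\le rm$. So there is always an injection $\varphi:[n]\to V(G)$
taking them into $\vec G$; we call any such $\varphi$ an \emph{embedding}.

Say the sequence $(x_i)$ is \emph{typical} if
\begin{itemize}
\item[(i)] at most $\eta m$ tuples are discarded, and
\item[(ii)] for all $I_1,\dots,I_r\sub[n]$, the number of $i$ with
$x_i\in I_1\times\dots\times I_r$ is within $\eta^2m$ of its expectation.
\end{itemize}
The number of tuples containing a given element has mean at most $rm'/n$, and
$rm/n\to\infty$. So each tuple is discarded with probability $o(1)$, and (i)
holds w.h.p. So does (ii), by Hoeffding's bound, since there are only
$2^{rn}=\ee^{o(m)}$ choices for the $I_j$'s.

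We first limit the possible images of embeddings. For a small fixed $\delta$,
let $Y$ be the set of vertices of $G$ of degree at least $\delta N^{r-1}$, so
that $|Y|\le rN/\delta$. Suppose a typical sequence has an embedding $\varphi$
with more than $4\eta n$ values outside $Y$. By (ii) at least $3\eta m$ tuples
have their first entry mapped outside $Y$, and by (i) at least $2\eta m$ of
these are mapped into $\vec G$. For a fixed injection $\varphi$, a uniform
tuple has both these properties with probability at most $r!\,\delta a^{1-r}$.
As there are at most $m^{rn}$ injections, our supposition has probability at
most
\[
m^{rn}\,2^m\,(r!\,\delta a^{1-r})^{2\eta m},
\]
which is $o(1)$ for small enough $\delta$, since $m^n=\ee^{(a+o(1))m}$.

The number of $n$-subsets of $V(G)$ with at most $4\eta n$ elements outside $Y$
is at most $2^{|Y|}(m^r+1)^{4\eta n}\le\ee^{5ra\eta m}$. Hence there is an $A$
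for which
\begin{equation}\label{eq.popular}
\pr(\text{$(x_i)$ is typical and has an embedding with image $A$})
\ge\ee^{-6ra\eta m}.
\end{equation}

Now let $w$ be as in the statement, with average $\bar w$. Define $g$ on $A^r$
to be $w$ on $\vec G$ and $\log\eta$ elsewhere. By \eqref{eq.norm}, the average
of $\ee^g$ is at most $1+\eta$. Fix a bijection $\varphi:[n]\to A$. If $(x_i)$
is typical and $\varphi$ is an embedding, then (i) and (ii) give
\[
\sum_ig(\varphi(x_i))\ \ge\
\bar wm'-k^r\omega\eta^2m-(\omega+\log(1/\eta))\eta m\ =:\ \Lambda .
\]
By Markov's inequality this has probability at most $(1+\eta)^m\ee^{-\Lambda}$.
Summing over the $n!\le m^n$ bijections and comparing with
\eqref{eq.popular}, we find
$\bar w\le a+O(\eta\log(1/\eta))+o(1)$, with an implied constant that does not
depend on $\eta$. This is at most $a+\beta$ if $\eta$ is small enough.
\end{proof}

\begin{proof}[Proof of \eqref{eq.lower}]
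Fix $\theta,\beta,\omega>0$ and a positive integer $J$, and set $a_j=j\theta$.
For $j\in[J]$ let $A_j$ be given by Lemma~\ref{lem.set} with $a=a_j$ and
$k=2^J$. Partition $U=\bigcup_jA_j$ according to membership in
$A_1,\dots,A_J$. For $x\in U^r$ let $d(x)$ be the density of $\vec G$ in the
box containing $x$, and set $w(x)=\min\{\omega,-\log d(x)\}$. Each $A_j^r$ is a
union of boxes, so the restriction of $w$ to it satisfies \eqref{eq.norm} and
has average at most $a_j+\beta$. Also
\begin{equation}\label{eq.edges}
r!\,e_G\ge\sum_{x\in U^r}d(x)\ge\sum_{x\in U^r}\ee^{-w(x)}-\ee^{-\omega}|U|^r .
\end{equation}

Let $\rho=1+1/r$ and $\mu_j=\ee^{-\rho a_j}-\ee^{-\rho a_{j+1}}$. For any
$y\ge0$,
\[
\ee^{-y}=\int_0^\infty(t-y)_+\ee^{-t}\,dt\ge\sum_{j=1}^J\mu_j(\rho a_j-y)_+ .
\]
Therefore
\[
\sum_{x\in U^r}\ee^{-w(x)}\ge\sum_{j=1}^J\mu_j\sum_{x\in A_j^r}(\rho a_j-w(x))
\ge\sum_{j=1}^J\mu_j|A_j|^r(a_j/r-\beta).
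\]
Insert this in \eqref{eq.edges}, divide by $N^r$, and let $m\to\infty$. Then
let $\omega\to\infty$, $\beta\to0$, $J\to\infty$ and $\theta\to0$, in this
order. The result is
\[
\liminf\frac{r!\,e_G}{N^r}\ge\frac1r\int_0^\infty a^{r+1}\rho\,\ee^{-\rho a}\,da
=\frac{(r+1)!}{r\rho^{r+1}}=\frac{r!}{\rho^r}. \qedhere
\]
\end{proof}

\section{Embedding}\label{sec.embed}

\begin{mydef}[Template]
A \emph{template} consists of positive reals $\nu_1,\dots,\nu_q$ and a
symmetric function $w:[q]^r\to[0,\infty)$. We set $|\nu|=\sum_a\nu_a$ and
\[
\Phi=\frac1{r!}\sum_{a_1,\dots,a_r\in[q]}\nu_{a_1}\cdots\nu_{a_r}
\ee^{-w(a_1,\dots,a_r)} .
\]
An $r$-graph $H$ \emph{conforms} to the template if its vertices can be
assigned \emph{classes} in $[q]$, with at most $\nu_aN$ in class $a$, so that
\begin{equation}\label{eq.conform}
\sum_{e\in H[U]}w(e)\le L|U|\qquad\forall\,U\sub V(H).
\end{equation}
Here $w(e)$ is the value of $w$ at the classes of the vertices of $e$.
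\end{mydef}

To interpret this, consider a random $r$-graph with classes of sizes $\nu_aN$
and edge probabilities $\ee^{-w}$. It has about $\Phi N^r$ edges, and, to first
order in the exponent, \eqref{eq.conform} says that each $H[U]$ has at least
one expected copy in it.

\begin{thm}\label{thm.embed}
Fix a template and $K,\eps>0$. There is an $r$-graph $G$ with
$v_G\le2|\nu|N$ and $e_G\le(\Phi+\eps)N^r$ such that each conforming $H$ with
$\Delta_H\le KL$ embeds in $G$ after the deletion of at most $\eps N$ vertices.
\end{thm}

The proof occupies the rest of this section.

\subsection{Set-up and definitions}
Let $\omega$ be an upper bound on $w$. Choose $\gamma\in(0,1/10)$ with
\begin{equation}\label{eq.gamma}
(1+\gamma)(1+5\gamma)^r\ee^{7\gamma\omega}\Phi\le\Phi+\eps,
\end{equation}
and then positive integers $B$, $T$ and $h^*$, the last a multiple of $B$, with
\begin{equation}\label{eq.const}
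\frac{K\omega}B\le\frac\gamma2,\qquad\frac{r^2}B\le\frac\gamma4,\qquad
rB\le\gamma T,\qquad
\Big(\frac{1+\gamma/4}{1+\gamma/2}\Big)^{h^*/B}|\nu|\le\frac\eps2 .
\end{equation}
Set $S=T+rB$, $D=S+rh^*$ and $\Gamma=\Z_T\times\Z_B^r$, where residues are
identified with their least nonnegative representatives. None of these depends
on $m$. Finally let
\[
M=\lceil m^\gamma\rceil,\qquad Q=\lfloor m^{(1-2\gamma)/S}\rfloor .
\]

\begin{mydef}[Types, variables and constraints]\label{def.con}
A \emph{type} is an element of $[q]\times\Gamma\times[M]$; its three entries
are its \emph{class}, \emph{seed} and \emph{name}. A \emph{variable} is a pair
$(\tau,i)$, where $\tau$ is a type and $i\in[S]$. Variables take values in
$[Q]$.

A \emph{constraint} is a set $C$ of $r$ types with distinct names. List these
as $\tau_1,\dots,\tau_r$ in order of increasing name, and let
$(s,\xi_1,\dots,\xi_r)\in\Gamma$ be the sum of their seeds. The
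\emph{variables of $C$} are
\[
(\tau_j,\ s+r\xi_j+j),\qquad j\in[r],
\]
with the second entry computed in the integers. The \emph{cost} $c(C)$ is
$1-7\gamma$ times the value of $w$ at the classes of $\tau_1,\dots,\tau_r$.
\end{mydef}

For each constraint $C$ and each assignment of values to its $r$ variables,
toss a coin that succeeds with probability $\ee^{-c(C)}$, all tosses being
independent. The assignment \emph{satisfies} $C$ if its coin succeeds.

We can now define $G$. For each type $\tau$, say of class $a$, and each
\emph{label} $x\in[Q]^S$, there is a \emph{cell} of
\[
b_a=\left\lceil\frac{(1+4\gamma)\nu_aN}{|\Gamma|MQ^S}\right\rceil
\]
vertices with that type and label. Each of them gives the variable $(\tau,i)$
the value $x_i$. A set of $r$ vertices is an edge if their types form a
constraint, and the values they give to its variables satisfy it.

Since $|\Gamma|MQ^S=O(m^{1-\gamma})$, we have $b_a\ge m^{\gamma/2}$, and at
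most $(1+5\gamma)\nu_aN$ vertices have class $a$. So $v_G\le2|\nu|N$. By
\eqref{eq.gamma} and Markov's inequality, $e_G\le(\Phi+\eps)N^r$ with
probability at least $\gamma/(1+\gamma)$.

We need two more properties of the coins. For a family $\cC$ of constraints and
a set $U$ of variables, let $c_\cC(U)$ be the total cost of the members of
$\cC$ whose variables all lie in $U$.

\begin{lem}\label{lem.coins}
W.h.p.\ both of the following hold.
\begin{itemize}
\item[(a)] Suppose at most $KL$ distinct constraints have a common variable
$z$, and total cost $c\le(1-\gamma)\log Q$. Then, whatever the values of their
other variables, at least $(1-Q^{-\gamma/3})Q\ee^{-c}$ values of $z$ satisfy
them all.
\item[(b)] Let $F$ be a set of at most $L^{D+1}$ variables that includes
$F_0=\{\tau\}\times[S]$ for some type $\tau$. Let $\cC$ be a family of
constraints with variables in $F$, such that
\begin{equation}\label{eq.dens}
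c_\cC(U)\le(1-\gamma)|U|\log Q\qquad\forall\,U\sub F.
\end{equation}
Then each assignment to $F_0$ has at most
$(1+\gamma)Q^{|F|-S}\ee^{-c_\cC(F)}$ extensions to $F$ that satisfy all
members of $\cC$.
\end{itemize}
\end{lem}

\begin{proof}
Each statement has $\exp[L^{O(1)}]$ instances, and $Q=m^{\Omega(1)}$. So it is
enough that each instance fail with probability $\exp[-Q^{\Omega(1)}]$. In (a)
the number of satisfying values is binomial with mean $Q\ee^{-c}\ge Q^\gamma$,
and Chernoff's bound applies.

For (b) we bound a high moment, as in \cite{JOR}. We first note that
\begin{equation}\label{eq.rooted}
c_\cC(U\cup F_0)\le(1-\gamma/2)|U|\log Q\qquad\forall\,U\sub F\sm F_0 .
\end{equation}
For $|U|\ge2S/\gamma$ this follows from \eqref{eq.dens}. For
$0<|U|<2S/\gamma$ the left side is $O(1)$. For $U=\emptyset$ it is $0$, since a
constraint involves $r\ge2$ different types.

Let $X$ be the number of satisfying extensions, and
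$\mu=\E X=Q^{|F|-S}\ee^{-c_\cC(F)}$. Condition on the event that $j$ given
extensions are satisfying. For an extension $y$, let $U$ be the set of
variables in $F\sm F_0$ at which $y$ agrees with at least one of the given
ones. The coin that $y$ uses for a constraint is affected by the conditioning
only if all variables of that constraint lie in $U\cup F_0$. So, by
\eqref{eq.rooted}, the conditional expectation of $X$ is at most
\[
\sum_{U\sub F\sm F_0}j^{|U|}Q^{|F|-S-|U|}\ee^{-c_\cC(F)+c_\cC(U\cup F_0)}
\le\mu\,(1+jQ^{-\gamma/2})^{|F|}.
\]
This is at most $(1+\gamma/2)\mu$ for $j\le k:=\lfloor Q^{\gamma/4}\rfloor$.
Hence $\E X^k\le((1+\gamma/2)\mu)^k$, and
$\pr(X>(1+\gamma)\mu)=\ee^{-\Omega(k)}$.
\end{proof}

Fix the coins so that $e_G\le(\Phi+\eps)N^r$ and (a) and (b) hold. From now on
$H$ is a conforming $r$-graph with $\Delta_H\le KL$, and its classes are fixed.
We give its vertices, in turn, heights, types and labels.

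\subsection{Heights}
Let $h$ assign a nonnegative integer \emph{height} to each vertex of $H$. For
$u\in e\in H$ set
\[
\pi(e,u)=\pr(\xi_u-h_u\ge\xi_v-h_v\ \ \forall v\in e),
\]
where the $\xi_v$'s are independent and uniform on $\{0,\dots,B-1\}$. The
\emph{load} of $u$ is $\ell(u)=\sum_{e\ni u}w(e)\pi(e,u)$.

\begin{claim}\label{cl.height}
There is an $h$ with values in $\{0,\dots,h^*\}$ for which at most $\eps N/2$
vertices have load greater than $(1+\gamma)L$.
\end{claim}

\begin{proof}
Start with $h\equiv0$. As long as some $u$ has $h_u<h^*$ and
$\ell(u)>(1+\gamma)L$, increase $h_u$ by one. Such a step lowers each
$\pi(e,u)$ by at most $1/B$, and so lowers $\ell(u)$ by at most $\gamma L/2$.
It lowers no other load. So when we stop, each vertex of positive height has
load at least $(1+\gamma/2)L$.

Let $U_j=\{u:h_u\ge j\}$, and suppose $j\ge B$. If $u\in U_j$ and
$\pi(e,u)>0$, then $e\sub U_{j-B}$. Also
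$\sum_{u\in e}\pi(e,u)\le1+r^2/B\le1+\gamma/4$, since any two of the numbers
$\xi_v-h_v$ are equal with probability at most $1/B$. With \eqref{eq.conform}
this gives
\[
(1+\gamma/2)L|U_j|\le\sum_{u\in U_j}\ell(u)\le(1+\gamma/4)L|U_{j-B}| .
\]
Since $|U_0|\le|\nu|N$, it follows from \eqref{eq.const} that
$|U_{h^*}|\le\eps N/2$. All other vertices have load at most $(1+\gamma)L$.
\end{proof}

Fix such an $h$. A \emph{slot} is a pair $(v,i)\in V(H)\times[S]$, and its
\emph{time} is $i-rh_v$. There are at most $D$ different times.

\subsection{Types}
Give each vertex of $H$ a seed and a name, all uniform and independent. With
its class, these determine a type $\tau_v$, and we associate the slot $(v,i)$
with the variable $(\tau_v,i)$.

An edge $e$ whose vertices have distinct names now defines a constraint, and so
picks out one slot at each of its vertices. If these vertices are
$v_1,\dots,v_r$ in order of name, then, in the notation of
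Definition~\ref{def.con}, the times of the slots are
\[
s+r(\xi_j-h_{v_j})+j,\qquad j\in[r].
\]
These are distinct modulo $r$. We \emph{charge} $e$ to the latest of its slots,
and note that the corresponding $j$ maximizes $\xi_j-h_{v_j}$. An edge with a
repeated name is not charged.

Call a vertex $v$ \emph{good} if
\begin{itemize}
\item[(i)] the vertices within distance $D$ of $v$ have distinct names, and
\item[(ii)] for each $i$, the sum of $w(e)$ over the edges charged to $(v,i)$
is at most $(1+2\gamma)L/T$.
\end{itemize}

\begin{claim}\label{cl.types}
W.h.p.\ all but $(\eps/2+o(1))N$ vertices are good, and each type of class $a$
is given to at most $(1+\gamma)\nu_aN/(|\Gamma|M)$ vertices.
\end{claim}

\begin{proof}
The second statement is Chernoff's bound. There are $O(L^D)$ vertices within
distance $D$ of $v$, so (i) fails with probability $O(L^{2D}/M)=o(1)$.

For (ii), condition on the names. The sum of the seeds in an edge is uniform on
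$\Gamma$. These sums are pairwise independent, since of two distinct edges each
has a vertex not in the other. As $s$ is independent of $(\xi_1,\dots,\xi_r)$,
an edge $e\ni v$ is charged to $(v,i)$ with probability at most $\pi(e,v)/T$.
So the sum in (ii) has mean at most $\ell(v)/T$ and variance at most
$K\omega^2L$. If $\ell(v)\le(1+\gamma)L$, then by Chebyshev's inequality (ii)
fails with probability $O(1/L)$. Now use Claim~\ref{cl.height} and Markov's
inequality.
\end{proof}

Fix types as in Claim~\ref{cl.types}, and let $H'$ be the $r$-graph induced on
the good vertices. For a slot $z$ of $H'$, let $c_z$ be the total cost of the
edges of $H'$ charged to $z$. By (ii) and $S\le(1+\gamma)T$,
\begin{equation}\label{eq.budget}
c_z\le(1-7\gamma)(1+2\gamma)L/T\le(1-4\gamma)L/S\le(1-\gamma)\log Q .
\end{equation}

\subsection{Labels}
Process the slots of $H'$ in order of time. When we reach $z$, the other slots
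of each edge of $H'$ charged to $z$ already have values. Give $z$ a value
chosen uniformly from those that satisfy the constraints of all these edges,
using a separate, independent source of randomness for each slot. By (i) these
constraints are distinct. So by \eqref{eq.budget} and
Lemma~\ref{lem.coins}(a), the number of choices is always at least
\begin{equation}\label{eq.choices}
(1-Q^{-\gamma/3})Q\ee^{-c_z}.
\end{equation}

At the end each $v\in V(H')$ has a label $x_v\in[Q]^S$. Any map that sends each
$v$ into the cell $(\tau_v,x_v)$ takes edges of $H'$ to edges of $G$. It
remains to see that the cells have room for almost all the vertices.

\begin{claim}\label{cl.uniform}
$\pr(x_v=x)\le(1+2\gamma)Q^{-S}$ for all $v\in V(H')$ and $x\in[Q]^S$.
\end{claim}

\begin{proof}
Let $F=F(v)$ be the smallest set of slots that contains all slots of $v$ and,
along with any slot $z$, contains all slots of the edges of $H'$ charged to
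$z$. Passing from $z$ to another slot of such an edge decreases the time. So
all slots in $F$ belong to vertices within distance $D$ of $v$, and
$|F|\le L^{D+1}$. By (i), these vertices have distinct types, and we may
identify $F$ with a set of variables.

Let $\cC$ consist of the constraints of the edges of $H'$ charged to members of
$F$. A member of $\cC$ whose variables all lie in $U$ is charged to a member of
$U$, so \eqref{eq.budget} gives \eqref{eq.dens}. The choices available at a
slot of $F$ depend only on values at earlier slots of $F$. Thus, by
\eqref{eq.choices}, any given assignment to $F$ is produced with probability at
most
\[
\prod_{z\in F}\big((1-Q^{-\gamma/3})Q\ee^{-c_z}\big)^{-1}
=(1+o(1))Q^{-|F|}\ee^{c_\cC(F)} .
\]
Only assignments satisfying $\cC$ can be produced, and
Lemma~\ref{lem.coins}(b) bounds the number of these with $x_v=x$. Multiplying
the two bounds gives the claim.
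\end{proof}

Let $X$ be the number of vertices sent to a given cell, say of class $a$. By
Claims~\ref{cl.types} and \ref{cl.uniform}, $\E X\le b_a$. The label $x_v$
depends only on the random choices made at the slots in $F(v)$. So labels of
vertices at distance more than $2D$ are independent, and the variance of $X$ is
$O(L^{2D}b_a)$. Hence
\[
\E(X-b_a)_+=O(L^D\sqrt{b_a})=o(b_a).
\]
Summing over cells, we find an outcome in which the total overflow is $o(N)$.
After deleting that many more vertices we can map the rest injectively into
their cells. In all we have deleted at most $(\eps/2+o(1))N\le\eps N$ vertices,
and Theorem~\ref{thm.embed} follows. \qed

\section{Upper bounds}\label{sec.upper}

We will place vertices on the half-line, and make an edge at positions
$x_1,\dots,x_r$ cost $f(x_1,\dots,x_r)$. There are three choices for $f$,
listed here with the values of
\[
\sigma(f)=\frac1{r!}\int_{[0,\infty)^r}\ee^{-f}.
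\]
\[
\begin{array}{lll}
f=\max\{x_1,\dots,x_r\}, & \quad\sigma(f)=1; & \\[2pt]
f=x_1+x_2, & \quad\sigma(f)=1/2 & (r=2);\\[2pt]
f=\tfrac32\max\{x_1,x_2\}, & \quad\sigma(f)=4/9 & (r=2).
\end{array}
\]
Each $f$ is symmetric, nondecreasing and homogeneous of degree one, and grows
by at most $2\eps$ when all its arguments are increased by $\eps$.

Given $R$ and $K$, let $H^\circ$ be the $r$-graph induced by $H$ on its
vertices with degree in $(L/R,KL]$. If $e_H\le m$, then $H^\circ$ has at most
$rRN$ vertices.

\begin{lem}\label{lem.pos}
Let $f$ be one of the functions above, and $\cH=\cH_m$ a family of $r$-graphs
with at most $m$ edges. Suppose the following holds for each fixed
$\eps\in(0,1/2)$, each sufficiently large fixed $R$, and each fixed $K$. For
every $H\in\cH$, all but $o(N)$ of the vertices of $H^\circ$ (uniformly in $H$)
can be given positions $x_v\in[0,R^2/10]$ so that
\begin{itemize}
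\item[(a)] each interval $[(j-1)\eps,j\eps)$ receives at most
$(1+2\eps)\eps N$ vertices, and
\item[(b)] $\sum_{e\in H[U]}f(x_v:v\in e)\le(1+\eps)L|U|$ for each set $U$ of
positioned vertices.
\end{itemize}
Then some $r$-graph with at most $(\sigma(f)+o(1))N^r$ edges is universal for
$\cH$.
\end{lem}

\begin{proof}
Fix $\eps$, then $R$ large enough for the hypothesis and for
Lemma~\ref{lem.low}, and then $K$ large in terms of $R$ and $\eps$. Use the
template with
\[
q=\lfloor R^2/(10\eps)\rfloor+1,\qquad \nu_j=(1+2\eps)\eps,\qquad
w(j_1,\dots,j_r)=(1-\eps)f\big((j_1-1)\eps,\dots,(j_r-1)\eps\big).
\]
Then $|\nu|\le R^2/3$, and comparison with the integral gives
\[
\Phi\le(1+2\eps)^r\ee^{2\eps}(1-\eps)^{-r}\sigma(f).
\]
By (a) and (b), the positioned part of $H^\circ$ conforms, with the intervals
as classes.

Let $G$ be given by Theorem~\ref{thm.embed}, with $1/K$ in the role of $\eps$.
Add a set $X$ of $\lceil(r+2)N/K\rceil$ new vertices, together with all
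$r$-sets that meet $X$. The resulting $r$-graph has at most $R^2N$ vertices,
and the number of new edges is at most $|X|(R^2N)^{r-1}\le\eps N^r$.

There is room in $X$ for the at most $rN/K$ vertices of $H$ with degree above
$KL$, the $o(N)$ vertices of $H^\circ$ without positions, and the at most $N/K$
vertices deleted in Theorem~\ref{thm.embed}. So our $r$-graph contains a copy
of $H[V_1]$, in the notation of Lemma~\ref{lem.low}. That lemma then gives a
universal $r$-graph with at most $(\Phi+3\eps)N^r$ edges, and $\eps$ was
arbitrary.
\end{proof}

In each of the three applications we check (b) by dividing the cost of every
edge among its vertices, so that no positioned vertex pays more than
$(1+\eps)L$ in total. Edges and adjacency now refer to $H^\circ$.

\begin{proof}[Proof of Theorem~\ref{thm.hyp}]
Take $f=\max\{x_1,\dots,x_r\}$. We use a balanced allocation in the sense of
Hajek \cite{Haj}. Among all choices of $\alpha(e,v)\ge0$ (for $v\in e$) with
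$\sum_{v\in e}\alpha(e,v)=1$ for each $e$, take one that minimizes
$\sum_v\delta_v^2$, where $\delta_v=\sum_{e\ni v}\alpha(e,v)$. If
$\alpha(e,v)>0$, then $\delta_u\ge\delta_v$ for all $u\in e$, since otherwise
we could move a little of $e$ from $v$ to $u$.

List the vertices in order of nonincreasing $\delta$, and give the $i$th the
position $i/N\le rR$. Then (a) holds. Since $\sum_v\delta_v\le m$, we have
$x_u\delta_u\le m/N=L$ for all $u$. So the cost of $e$ is at most $L/\delta_v$
whenever $\alpha(e,v)>0$. If $v$ pays the fraction $\alpha(e,v)$ of the cost of
each $e\ni v$, then it pays at most $L$. The theorem follows from
Lemma~\ref{lem.pos} and \eqref{eq.lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.graph}]
Take $f=x_1+x_2$. For $a,b>0$ set
\[
\alpha(a,b)=\begin{cases}1-b/(2a)&\text{if }b\le a,\\
a/(2b)&\text{if }a\le b.\end{cases}
\]
This function is continuous, takes values in $[0,1]$, and satisfies
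$\alpha(a,b)+\alpha(b,a)=1$. If $y$ is uniform on $[0,b]$, then
\begin{equation}\label{eq.mean}
\E(y+a-b)_+=a\,\alpha(a,b).
\end{equation}

Let $\eta=\eps/(2R)$. By Brouwer's fixed point theorem there are numbers
$a_v\in[1/(\eta+K),1/\eta]$ with
\begin{equation}\label{eq.fixed}
a_v=\frac L{\eta L+\sum_{u\sim v}\alpha(a_v,a_u)}\qquad\forall\,v\in V(H^\circ).
\end{equation}
Summing reciprocals gives $\sum_v1/a_v\le2\eta RN+m/L=(1+\eps)N$.

Choose the $x_v$'s independently, with $x_v$ uniform on $[0,a_v]$; note that
$1/\eta\le R^2/10$ for large $R$. An interval of length $\eps$ receives at most
$(1+\eps)\eps N$ vertices in expectation, so (a) holds w.h.p.\ by Chebyshev's
inequality.

For the edge $uv$, let $v$ pay $(x_u+a_v-a_u)_+$ and let $u$ pay
$(x_v+a_u-a_v)_+$. Together they pay at least $x_u+x_v$. By \eqref{eq.mean} and
\eqref{eq.fixed}, the total paid by $v$ has mean at most $L$. It is a sum of at
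most $KL$ independent bounded terms, so it exceeds $(1+\eps)L$ with probability
$O(1/L)$. Thus w.h.p.\ this happens for only $o(N)$ vertices, and we remove the
positions of these. Now apply Lemma~\ref{lem.pos} and \eqref{eq.lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.reg}]
Take $f=\frac32\max\{x_1,x_2\}$, and suppose $v_H\Delta_H\le2m$. We may assume
$H^\circ$ has a vertex, so that $a:=2L/\Delta_H<2R$. Choose the $x_v$'s
independently and uniformly from $[0,a]$. Since $v_H\le aN$, (a) holds w.h.p.

For the edge $uv$, let $v$ pay $x_u$ if $x_u>x_v$, and $x_v/2$ if $x_u<x_v$
(ties have probability zero). The two ends then pay $\frac32\max\{x_u,x_v\}$
between them. Given $x_v=x$, the mean payment by $v$ for a single edge is
\[
\frac1a\Big(x\cdot\frac x2+\int_x^ay\,dy\Big)=\frac a2,
\]
whatever the value of $x$. So, given $x_v$, the total paid by $v$ is a sum of
at most $KL$ independent bounded terms, with mean at most $a\Delta_H/2=L$. We
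finish as in the previous proof.
\end{proof}

\end{document}
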